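# Incentive Compatible Cores in Exchange Economies with Independent Private Values

Claude

*Autonomous unpublished manuscript*

## Abstract

Traders with private information can only use contracts under which they are willing to reveal it. The incentive compatible core consists of those contracts that no coalition can improve upon. It is known to be empty in some exchange economies. For independent private values, however, the main known result is positive: the ex ante core is nonempty when utilities are quasi-linear.

In this paper, we settle the remaining cases, allowing arbitrary random mechanisms. The ex ante core can be empty with one good and three identical agents. Moreover, every strictly superadditive transferable-utility game, normalized to give single agents zero, arises from an economy with independent private values. The interim (coarse) core can be empty even with quasi-linear utilities and one informed agent. Both counterexamples survive small perturbations. On the positive side, there is always an incentive compatible mechanism against which no coalition can improve every type of every member. We obtain it from an internal auction whose payments are computed but never charged.

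## 1 Introduction

Under complete information, every exchange economy with concave utilities has a nonempty core [Scarf, 1967]. When preferences are private, an allocation must be replaced by a mechanism. Both the grand coalition and any deviating coalition are then limited to incentive compatible mechanisms.

Two versions of the core are standard in this setting. In the *ex ante core*, coalitions form before agents learn their types. In the *coarse core*, they form afterwards [Wilson, 1978; Vohra, 1999]. Either can be empty in general [Vohra, 1999; Forges, Mertens and Vohra, 2002].

The most widely used model of private information is that of independent private values. In this model, Forges, Mertens and Vohra [2002] showed that the ex ante core is nonempty if utilities are quasi-linear. Their argument relies on monetary transfers, and it does not ensure that each type is willing to participate. This leaves a basic question: do independent private values guarantee a nonempty ex ante core without quasi-linearity, or a nonempty coarse core at all?

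We show that the answer to both parts is no.

| Independent private values | Ex ante core | Coarse core |
|---|---|---|
| Quasi-linear utilities | nonempty (known) | can be empty (Theorem 3) |
| Concave utilities | can be empty (Theorem 1) | can be empty (Theorem 3) |

The main difficulty is that lotteries make each coalition's set of payoffs convex, so a counterexample must defeat every random mechanism of the grand coalition. Our constructions use screening devices that work only at full scale. They are flexible enough to generate any strictly superadditive game (Theorem 2). As a result, the best guarantee for an approximate ex ante core among $n$ agents is a factor $\Theta(\sqrt n)$ in gains from trade.

We then identify a guarantee that does hold. Suppose that each type's utility is scaled by a multiplier and that goods are allocated by a Vickrey–Clarke–Groves (VCG) auction. If all types of an agent have the same expected payment, the payments can be dropped without changing incentives. We show that the multipliers can be chosen to achieve this and, at the same time, to make the outcome competitive (Theorem 4). No coalition can then improve every type of every member.

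### 1.1 Related Work

Wilson [1978] introduced the coarse core. Vohra [1999] added incentive constraints and showed that the resulting core can be empty. Forges and Minelli [2001] found a class of economies in which lotteries restore a nonempty ex ante core, and showed that lotteries do not suffice in general. Forges, Mertens and Vohra [2002] proved generic nonemptiness under quasi-linearity, and gave a quasi-linear example with an empty ex ante core.

To the best of our knowledge, no earlier counterexample that allows random mechanisms has independent private values. For the last example above, this is forced by the positive result in the same paper. The area is surveyed by Forges, Minelli and Vohra [2002], Forges [2006], and Forges and Serrano [2013].

Other positive results assume additional structure or relax the core. They cover Shapley–Scarf markets [Forges, 2006], sufficient conditions for the credible core [Dutta and Vohra, 2005], and approximate cores with informationally small agents [McLean and Postlewaite, 2003; Kamishiro and Serrano, 2018]. Arnosti, Immorlica and Lucier [2015] proved nonexistence results in the different setting of two-sided matching with ordinal preferences. Miralles [2012] and Garratt and Pycia [2015] studied efficient Bayesian mechanisms without quasi-linear transfers.

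Technically, our ex ante upper bounds use the virtual utilities of Myerson [1984]. Our blocking coalitions select a representative by lot, as in bidding rings without transfers [McAfee and McMillan, 1992] and rotating savings associations [Besley, Coate and Loury, 1993]. Theorem 4 combines the welfare weights of Negishi [1960] with the expected externalities of d'Aspremont and Gérard-Varet [1979]. Scaling values to meet a target expenditure is known as pacing [Balseiro and Gur, 2019]. Chen et al. [2023] use pacing multipliers driven by payments that are simulated inside a coalition and not charged. Our multipliers are indexed by types and serve to enforce truthfulness.

### 1.2 Paper Organization

Section 2 defines the model. Sections 3 and 4 treat the ex ante core and the coarse core. Section 5 gives the existence theorem. Section 6 covers robustness and approximation, and Section 7 lists open questions. Complete proofs are in the appendices.

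## 2 Model and Core Concepts

An *economy* has a set $N$ of $n\ge2$ agents and $d$ divisible goods. Agent $i$ has an endowment $e_i\in\mathbb R^d_+$ and a private type $t_i$ in a finite set $T_i$. Types are independent, and $t_i$ has a distribution $p_i$ with full support. The utility $u_i(\cdot,t_i):\mathbb R^d_+\to\mathbb R$ is continuous, concave and nondecreasing.

For a coalition $\emptyset\ne S\subseteq N$, write $e(S)=\sum_{i\in S}e_i$, and similarly for other vectors. Let $T_S=\prod_{i\in S}T_i$ and
$$X_S=\Big\{x\in(\mathbb R^d_+)^S:\ \sum_{i\in S}x_i\le e(S)\Big\}.$$

A *mechanism* $\mu$ for $S$ maps each report profile in $T_S$ to a probability distribution on $X_S$. Let $U_i^\mu(r\mid s)$ be the expected utility of type $s$ of agent $i$ when she reports $r$ and the others are truthful. Put $U_i^\mu(s)=U_i^\mu(s\mid s)$. The mechanism is *incentive compatible* (IC) if
$$U_i^\mu(s)\ge U_i^\mu(r\mid s)\qquad\text{for all } i\in S,\ r,s\in T_i.$$
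The IC mechanisms for $S$ form a convex, weakly compact set that contains no trade.

The interim and ex ante *gains* of agent $i$ are
$$G_i^\mu(s)=U_i^\mu(s)-u_i(e_i,s),\qquad G_i^\mu=\sum_{s}p_i(s)\,G_i^\mu(s).$$

**Definition 1.** Let $\mu$ be an IC mechanism for $N$.

1. It is in the *ex ante core* if no coalition $S$ has an IC mechanism $\nu$ with $G_i^\nu>G_i^\mu$ for all $i\in S$.
2. It is in the *unanimous core* if no coalition $S$ has an IC mechanism $\nu$ with $G_i^\nu(s)>G_i^\mu(s)$ for all $i\in S$ and $s\in T_i$.
3. It is in the *coarse core* if it is in the unanimous core and $G_i^\mu(s)\ge0$ for all $i$ and $s$.

The coarse core is usually defined by allowing a coalition to block on any event that is common knowledge among its members. Under full support, this agrees with Definition 1. For two or more agents, the only such nonempty event is the whole type space. A single agent can condition on her own type.

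The unanimous core is our name for a relaxation that contains both standard cores.

## 3 The Ex Ante Core

We first record a bound that applies to all random mechanisms at once.

**Lemma 3.1.** *Suppose that $T_i=\{H,L\}$ and $p_i(L)=\varepsilon$. For $A\ge0$, define*
$$\varphi(x,H)=u_i(x,H)-\frac{A}{1-\varepsilon}\,u_i(x,L),\qquad \varphi(x,L)=\Big(1+\frac A\varepsilon\Big)u_i(x,L).$$
*Under truthful play of any IC mechanism, $\mathbb E[u_i(x_i,t_i)]\le\mathbb E[\varphi(x_i,t_i)]$.*

### 3.1 An Economy with One Good

In economy $\mathcal E_1$, each agent owns one unit of a single good. Her type is $L$ with probability $\varepsilon$ and $H$ otherwise. Her utility is
$$u(x,H)=2\min\{x,2\},\qquad u(x,L)=\min\{x,1\}.$$

**Theorem 1.** *For every odd $n\ge3$ and every $\varepsilon\in(0,1/n)$, the ex ante core of $\mathcal E_1$ is empty.*

The agents would like to move the good from type $L$ to type $H$. A pair can do this by selecting a representative by lot and giving her both units if she reports $H$. Type $L$ has no use for the second unit, so she has no reason to lie.

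This device needs two units. Three agents can run only one copy of it, and Lemma 3.1 shows that no other mechanism does much better. The two agents with the smallest gains therefore prefer to leave.

Three is the smallest possible number of agents. With two agents, any IC mechanism that maximizes the total gain subject to nonnegative gains is in the core.

### 3.2 Representing Superadditive Games

Under complete information, the transferable-utility games generated by markets are exactly the totally balanced games [Shapley and Shubik, 1969]. Private information removes almost all of this structure.

A *game* is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=v(\{i\})=0$ for all $i$. It is *superadditive* if $v(R\cup S)\ge v(R)+v(S)$ for all disjoint nonempty $R,S$. It is *strictly superadditive* if all these inequalities are strict.

An economy *represents* $v$ if, for every coalition $S$ and every $y\in\mathbb R^S_+$,
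$$S\text{ has an IC mechanism with ex ante gains at least }y\iff y(S)\le v(S).$$

**Theorem 2.** *Every strictly superadditive game is represented by an economy with $n+1$ goods, two i.i.d. types per agent, and the same utility functions for all agents. Conversely, every game represented by an economy is superadditive.*

Thus the closure of the set of representable games is exactly the set of superadditive games.

In the construction, each agent owns a token, and a coalition hands all its tokens to one member who reports $H$. Type $L$ applies a discount to each collection of tokens. We choose this discount so that the information rent it saves equals the worth of the coalition.

## 4 The Coarse Core

The examples of Section 3 rest on an insurance motive, which disappears once agents know their types. The coarse core fails for a different reason, and quasi-linearity does not prevent the failure.

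Economy $\mathcal E_2$ has an informed buyer $0$, two suppliers $1$ and $2$, and a second buyer $3$. A bundle is $(a,b,c,m)$, where $m$ is money. The endowments are
$$e_0=(0,0,2,4),\quad e_1=(2,0,0,4),\quad e_2=(0,2,0,4),\quad e_3=(0,0,0,4).$$
Agent $0$ has two equally likely types, $L$ and $H$. The other agents have one type each. Utilities are $u_i=w_i+m$ where, writing $q=\min\{a,b\}$,
$$w_0(\cdot,L)=q,\qquad w_0(\cdot,H)=\min\{2q,\,2+c\},\qquad w_1=w_2=0,\qquad w_3=\min\{a+b,\,2\}.$$

**Theorem 3.** *The coarse core of $\mathcal E_2$ is empty. This remains true if money holdings may be negative, or if only deterministic mechanisms are allowed.*

Coalition $\{0,1,2\}$ can trade at scale $q=2$. At that scale, taking the third good away from a buyer who reports $L$ removes the information rent of type $H$.

Efficiency in the grand coalition requires $q=1$, so that agent $3$ is also served. At that scale the third good does not affect type $H$, who must be left a rent. The outside options of the other agents leave no surplus from which to pay it. This loss of screening power is related to the nonmonotonicity of revenue found by Hart and Reny [2015].

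## 5 Existence through an Internal Auction

Call an economy *regular* if each $u_i(\cdot,s)$ is strictly increasing in every good, each $e_i$ is nonzero, and all coordinates of $e(N)$ are positive.

**Theorem 4.** *Every regular economy has multipliers $\lambda_i(s)>0$ and a deterministic, ex post Pareto efficient, IC mechanism $x$ for $N$ such that*
$$\sum_{i\in S}\sum_{s\in T_i}p_i(s)\lambda_i(s)\big(U_i^\nu(s)-U_i^x(s)\big)\le0 \tag{1}$$
*for every coalition $S$ and every mechanism $\nu$ for $S$, whether or not $\nu$ is IC.*

The mechanism maximizes $\sum_i\lambda_i(t_i)u_i(x_i,t_i)$ at each profile $t$. The multipliers of agent $i$ have two roles. Their ratios equalize her expected VCG payments across types, which gives incentive compatibility. Their common scale balances her budget at the supporting prices, which gives (1). One fixed point achieves both. The delicate step is to show that no multiplier vanishes.

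Multiplying a type's utility by a positive constant changes neither her preferences over lotteries nor the set of IC mechanisms. By (1), every regular economy has such a rescaling with a nonempty ex ante core. A limiting argument gives the following consequence without regularity.

**Corollary 5.1.** *The unanimous core of every economy is nonempty.*

In particular, the coarse core would always be nonempty if a single agent could not leave on the basis of her own type.

## 6 Other Properties of the Cores

### 6.1 Robustness

A *$\delta$-perturbation* of an economy has the same agents, types and endowments. Its utilities satisfy the assumptions of Section 2 and are within $\delta$ of the original ones on $[0,e(N)]$. Its prior is within $\delta$ of the original prior at every profile. We allow this prior to be correlated, in which case interim utilities use conditional beliefs.

**Proposition 6.1.** *Fix $n$ and $\varepsilon$ as in Theorem 1. For sufficiently small $\delta>0$, every $\delta$-perturbation of $\mathcal E_1$ has an empty ex ante core, and every $\delta$-perturbation of $\mathcal E_2$ has an empty coarse core.*

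Both failures therefore also occur in regular economies with smooth, strictly concave utilities.

### 6.2 Approximate Cores

For $\alpha\ge1$, the *$\alpha$-approximate core* consists of the IC mechanisms $\mu$ for $N$ with nonnegative ex ante gains such that no coalition $S$ has an IC mechanism $\nu$ with $G_i^\nu>\alpha G_i^\mu$ for all $i\in S$.

**Proposition 6.2.** *Every economy has a nonempty $5\sqrt n$-approximate core. For infinitely many $n$, some economy has an empty $(\sqrt n-1)$-approximate core.*

The order $\sqrt n$ and the use of projective planes are known for abstract superadditive games with transferable utility [Bachrach et al., 2009]. Theorem 2 carries the lower bound over to exchange economies. The upper bound replaces transfers by a lottery over coalitions.

## 7 Conclusion

Independent private values guarantee neither a nonempty ex ante core nor a nonempty coarse core. They do guarantee an incentive compatible mechanism that no coalition can improve for all types of all its members.

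Several questions remain. Our coarse core example has four agents, and we do not know whether three suffice. Theorem 2 leaves open which games on the boundary of the superadditive cone are representable, and what the analogue is for games without transferable utility. Finally, Theorem 4 uses independence, and we do not know whether the unanimous core can be empty with correlated private values.

## A Missing Proofs in Section 3

### A.1 Proof of Lemma 3.1

By independence, the distribution of $x_i$ given $t_i=H$ is the distribution that type $L$ obtains by reporting $H$. Hence
$$\mathbb E[\varphi(x_i,t_i)]-\mathbb E[u_i(x_i,t_i)]=A\big(U_i^\mu(L\mid L)-U_i^\mu(H\mid L)\big)\ge0.\qquad\square$$

### A.2 Proof of Theorem 1

**Step 1: bounding the grand coalition.** Apply Lemma 3.1 with $A=\varepsilon(1-\varepsilon)$. With $\beta(x)=\min\{x,2\}-\min\{x,1\}$, we get
$$\varphi(x,H)=(2-\varepsilon)\min\{x,2\}+\varepsilon\beta(x),\qquad \varphi(x,L)=(2-\varepsilon)\min\{x,1\}.$$
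Both are at most $(2-\varepsilon)x+\varepsilon\beta(x)$.

Consider a feasible allocation in which exactly $k$ agents receive more than one unit. For these agents, $\beta(x_i)\le\min\{1,x_i-1\}$. For the others, $\beta(x_i)=0$. Since $n$ is odd,
$$\sum_i\beta(x_i)\le\min\{k,n-k\}\le\frac{n-1}{2}.$$
The ex ante utility of no trade is $2-\varepsilon$. Thus every IC mechanism $\mu$ for $N$ satisfies
$$\sum_{i\in N}G_i^\mu\le\frac{\varepsilon(n-1)}2. \tag{2}$$

**Step 2: a mechanism for a pair.** The pair $\{i,j\}$ selects $i$ as its representative with probability $\theta$, and $j$ otherwise. If the representative reports $H$, she receives both units. Otherwise there is no trade.

An agent's report matters only when she is selected. In that case type $H$ gets $4$ from the truth and $2$ from a lie, while type $L$ gets $1$ either way. So the mechanism is IC.

The gain of $i$ is
$$(1-\varepsilon)\big(2\theta-(2-\varepsilon)(1-\theta)\big),$$
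and the gain of $j$ is the same expression with $1-\theta$ in place of $\theta$. The two gains add up to $\varepsilon(1-\varepsilon)$. The gain of $i$ is negative at $\theta=0$ and exceeds $\varepsilon(1-\varepsilon)$ at $\theta=1$. Hence every nonnegative division of $\varepsilon(1-\varepsilon)$ is attained by some $\theta$.

**Step 3: blocking.** Let $\mu$ be IC for $N$. An agent with a negative gain blocks alone. Otherwise, by (2), the two smallest gains are nonnegative and add up to at most
$$\varepsilon(1-1/n)<\varepsilon(1-\varepsilon).$$
These two agents block by Step 2. $\square$

### A.3 Proof of Theorem 2

Disjoint coalitions can run their mechanisms side by side, which preserves incentive compatibility. This proves the converse statement. Now let $v$ be strictly superadditive.

**Step 1: the economy.** Choose $\varepsilon\in(0,1/2]$ so small that
$$\hat v(S)=\frac{v(S)}{1-\varepsilon^{|S|}},\qquad \hat v(\emptyset)=0,$$
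is superadditive. This is possible because $v$ satisfies finitely many strict inequalities. Since $\hat v$ vanishes on singletons, it is nonnegative and monotone. Put $W=\hat v(N)$.

A bundle is $(z,m)\in\mathbb R^N_+\times\mathbb R_+$, and we call the first $n$ goods tokens. Agent $i$ owns one unit of token $i$ and $M=(n+1)W$ units of the last good. Define
$$\ell(z,m)=W\,z(N)+m,\qquad \psi(z)=\max_{\emptyset\ne R\subseteq N}\hat v(R)\,\big(z(R)-|R|+1\big)^+.$$
The function $\psi$ is convex, nonnegative and $W$-Lipschitz in each coordinate. By monotonicity of $\hat v$, the indicator vector of any set $R$ satisfies $\psi(\mathbf 1_R)=\hat v(R)$.

Each agent has type $L$ with probability $\varepsilon$ and type $H$ otherwise. Her utility is
$$u((z,m),H)=\Big(1+\frac1\varepsilon\Big)\ell(z,m),\qquad u((z,m),L)=\ell(z,m)-\psi(z).$$
Both functions are continuous, concave and nondecreasing. The ex ante utility of no trade is $\ell(e_i)/\varepsilon$.

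**Step 2: the upper bound.** Lemma 3.1 with $A=1-\varepsilon$ gives
$$\varphi(\cdot,H)=\ell/\varepsilon+\psi,\qquad \varphi(\cdot,L)=(\ell-\psi)/\varepsilon\le\ell/\varepsilon.$$
Since $\ell$ is linear and nondecreasing, every IC mechanism $\nu$ for $S$ satisfies
$$\sum_{i\in S}G_i^\nu\le\mathbb E\Big[\sum_{i\in S:\,t_i=H}\psi(z_i)\Big].$$

The convex function $\sum_{i\in S}\psi(z_i)$ attains its maximum over the polytope $\{z_i\ge0,\ \sum_{i\in S} z_i\le\mathbf 1_S\}$ at a vertex. At a vertex, $z_i=\mathbf 1_{R_i}$ for disjoint sets $R_i\subseteq S$. By superadditivity, the maximum is at most $\hat v(S)$.

The sum inside the expectation is empty with probability $\varepsilon^{|S|}$. Therefore
$$\sum_{i\in S}G_i^\nu\le(1-\varepsilon^{|S|})\,\hat v(S)=v(S).$$

**Step 3: attaining the bound.** A singleton attains it by no trade. Let $k=|S|\ge2$. It suffices to attain each $y\in\mathbb R_+^S$ with $y(S)=v(S)$.

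If some member reports $H$, give all tokens of $S$ to a uniformly chosen such member. Otherwise let everyone keep her token. The expectation of $\psi(z_i)$ is then $0$ when $i$ reports $L$. When she reports $H$, it is
$$\rho=\frac{1-\varepsilon^k}{k(1-\varepsilon)}\,\hat v(S)=\frac{v(S)}{k(1-\varepsilon)}.$$

Let $h_j\in\{0,1\}$ indicate that $j$ reports $H$. Set
$$D_i=\varepsilon\Big(y_i-\frac{v(S)}k\Big),\qquad \Delta_i=D_i+\rho\Big(h_i-\frac1{k-1}\sum_{j\in S\setminus\{i\}}h_j\Big),$$
and give agent $i$ the amount
$$m_i=M+\Delta_i-W\big(z_i(N)-1\big)$$
of the last good. Since $\sum_i\Delta_i=0$, we have $\sum_i m_i=kM$. Since $D_i\ge-W$, $\rho\le W$ and $z_i(N)\le n$, we have $m_i\ge0$. So the mechanism is feasible, and $\ell(z_i,m_i)=\ell(e_i)+\Delta_i$.

The expectation of $\Delta_i$ is $D_i+\varepsilon\rho$ after report $H$ and $D_i-(1-\varepsilon)\rho$ after report $L$. Hence type $H$ prefers the truth. By lying, type $L$ would raise the expectations of both $\ell$ and $\psi$ by $\rho$, so she is indifferent. The mechanism is therefore IC.

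Finally, the ex ante gain of $i$ is
$$(1-\varepsilon)\Big(1+\frac1\varepsilon\Big)(D_i+\varepsilon\rho)+\varepsilon\big(D_i-(1-\varepsilon)\rho\big)=\frac{D_i}\varepsilon+(1-\varepsilon)\rho=y_i.\qquad\square$$

## B Omitted Proofs in Section 4

### B.1 Proof of Theorem 3

Suppose that $\mu$ is in the coarse core. Let $g_L,g_H$ be the interim gains of agent $0$, and let $y_1,y_2,y_3$ be the gains of the others. All five numbers are nonnegative.

Let $q\in[0,2]$ be the value of $\min\{a,b\}$ in the bundle of agent $0$, and put
$$D=\mathbb E\big[\,|q-1|\ \big|\ t_0=L\big]\in[0,1].$$

**Step 1: feasibility.** Every valuation $w_i$ is zero at the endowment, and $w_3\le\min\{4-2q,2\}$. In state $L$, the sum of valuations is at most
$$q+\min\{4-2q,2\}=3-|q-1|.$$
In state $H$, it is at most $2q+(4-2q)=4$. Money cannot be created, so
$$\frac{g_L+g_H}2+y_1+y_2+y_3\le\frac{7-D}2. \tag{3}$$

**Step 2: coalitions with agent 3.** If $y_1+y_3<2$, then $\{1,3\}$ blocks: agent $1$ sells her two units to agent $3$ at a price strictly between $y_1$ and $2-y_3$. Thus $y_1+y_3\ge2$, and likewise $y_2+y_3\ge2$. Substituting both into twice (3) gives
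$$g_L+g_H+D+y_1+y_2\le3. \tag{4}$$

**Step 3: incentives.** On every feasible bundle,
$$1-|q-1|=\min\{2q,2\}-q\ \le\ w_0(\cdot,H)-w_0(\cdot,L)\ \le\ q\le2.$$
The constraint of type $H$ gives $g_H\ge g_L+1-D$. The constraint of type $L$ gives $g_L\ge g_H-2$. Consequently,
$$0\le g_H-g_L\le2,\qquad g_L+g_H+2D\ge1. \tag{5}$$
Subtracting half of the last inequality from (4), we obtain
$$\frac{g_L+g_H}2+y_1+y_2\le\frac52. \tag{6}$$

**Step 4: coalition $\{0,1,2\}$ blocks.** Offer agent $0$ the following menu.

- After report $L$, she receives $(a,b,c)=(2,2,0)$ and pays $2-g_L-\frac16$.
- After report $H$, she receives $(a,b,c)=(2,2,2)$ and pays $4-g_H-\frac16$.

By (4) and (5), $g_L\le3/2$ and $g_H\le3$. Both payments therefore lie in $(0,4]$, and the menu is feasible.

Type $L$ gains $g_L+\frac16$ from the truth and $g_H-2+\frac16$ from a lie. Type $H$ gains $g_H+\frac16$ from the truth and $g_L+\frac16$ from a lie. By (5), the menu is IC.

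By (6), the expected payment is
$$3-\frac{g_L+g_H}2-\frac16\ \ge\ y_1+y_2+\frac13.$$
Divide each payment between the suppliers in the ratio $(y_1+\frac16):(y_2+\frac16)$. Every type of every member then gains at least $\frac16$ more than under $\mu$, a contradiction.

All the blocking mechanisms are deterministic, and the bounds on $\mu$ never use nonnegativity of money holdings. This proves the two variants. $\square$

## C Omitted Proofs in Section 5

### C.1 Proof of Theorem 4

Subtracting constants, assume that $u_i(0,s)=0$. Let $\omega=e(N)$, and let $\Lambda$ be the unit simplex with coordinates $\lambda_i(s)$ for $i\in N$ and $s\in T_i$.

**Step 1: allocations, prices and payments.** For $\lambda\in\Lambda$, let $Z(\lambda)$ consist of the families $(x(t),\pi(t))_{t\in T_N}$ such that, at every profile $t$,
$$x(t)\in X_N,\qquad \pi(t)\in\mathbb R^d_+,\qquad \pi(t)\cdot\Big(\omega-\sum_ix_i(t)\Big)=0, \tag{7}$$
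$$x_i(t)\in\operatorname*{argmax}_{z\in\mathbb R^d_+}\ \big\{\lambda_i(t_i)u_i(z,t_i)-\pi(t)\cdot z\big\}\quad\text{for all } i. \tag{8}$$

These are the saddle point conditions for the concave program
$$\max_{x\in X_N}\sum_i\lambda_i(t_i)u_i(x_i,t_i).$$
The program has a solution, and it satisfies Slater's condition because $\omega$ is strictly positive. Its saddle points form the product of its set of solutions and its set of Lagrange multipliers. Thus $Z(\lambda)$ is nonempty and convex. By continuity, $Z$ has a closed graph.

Comparing with $z=0$ in (8) gives
$$0\le\pi(t)\cdot x_i(t)\le\lambda_i(t_i)\,u_i(x_i(t),t_i). \tag{9}$$
Hence $\pi(t)\cdot\omega\le C:=\sum_i\max_su_i(\omega,s)$. Every $Z(\lambda)$ therefore lies in the compact convex set $K$ of families with $x(t)\in X_N$, $\pi(t)\ge0$ and $\pi(t)\cdot\omega\le C$.

On $\Lambda\times K$, define the VCG payment of agent $i$ by
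$$c_i(t)=\max_{x'\in X_N}\sum_{j\ne i}\lambda_j(t_j)u_j(x'_j,t_j)-\sum_{j\ne i}\lambda_j(t_j)u_j(x_j(t),t_j)\ \ge0.$$
Also define
$$P_i(s)=\mathbb E[c_i(t)\mid t_i=s],\qquad \bar P_i=\mathbb E[c_i(t)],\qquad B_i=\mathbb E\big[\pi(t)\cdot(e_i-x_i(t))\big],$$
$$f_i(s)=B_i+\bar P_i-P_i(s).$$
All these functions are continuous on $\Lambda\times K$.

**Step 2: a fixed point.** Apply Kakutani's theorem to the correspondence
$$(\lambda,x,\pi)\ \mapsto\ \Big(\operatorname*{argmax}_{\lambda'\in\Lambda}\sum_{i,s}\lambda_i'(s)f_i(s)\Big)\times Z(\lambda).$$
At a fixed point, $(x,\pi)\in Z(\lambda)$, and $\lambda_i(s)=0$ whenever $f_i(s)$ is not a largest coordinate of $f$.

If $\lambda_i(t_i)=0$, then $x(t)$ maximizes the weighted utility of the other agents. Hence
$$\lambda_i(s)=0\ \Longrightarrow\ P_i(s)=0. \tag{10}$$

We claim that $f=0$. By (7),
$$\sum_{i,s}p_i(s)f_i(s)=\sum_iB_i=0.$$
So if $f\ne0$, its largest coordinate is positive and some coordinate $f_i(s)$ is negative. Then $\lambda_i(s)=0$, and $P_i(s)=0$ by (10). Since payments are nonnegative, $f_i(r)\le f_i(s)<0$ for every $r\in T_i$. Thus all multipliers of $i$ vanish.

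By (9), it follows that $\pi(t)\cdot x_i(t)=0$ for all $t$, so $B_i\ge0$. But then $f_i(s)=B_i+\bar P_i\ge0$, a contradiction.

Averaging $f_i(s)=0$ over $s$ now gives
$$B_i=0\quad\text{and}\quad P_i(s)=\bar P_i\qquad\text{for all } i,s. \tag{11}$$

**Step 3: all multipliers are positive.** We use three observations.

(a) If some agent has a positive multiplier at $t$, then all coordinates of $\pi(t)$ are positive. This follows from (8) and strict monotonicity. By (7), we then have $\sum_ix_i(t)=\omega$.

(b) For every agent $i$, there is a profile $t^i$ with $x_i(t^i)\ne0$ and $\lambda_i(t^i_i)>0$. Indeed, some profile satisfies the hypothesis of (a), and $e_i\ne0$, so $\mathbb E[\pi(t)\cdot e_i]>0$. Since $B_i=0$, some profile has $\pi(t)\cdot x_i(t)>0$. Now apply (9).

(c) If some type of $i$ has a zero multiplier, then $x_i(t)=0$ at every profile where another agent has a positive multiplier. Indeed, (10) and (11) give $\bar P_i=0$, so $c_i(t)=0$ at every profile by full support. If $x_i(t)\ne0$, handing that bundle to another agent with a positive multiplier would show that $c_i(t)>0$.

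Suppose that some agent $i$ has a zero multiplier. By (b) and (c), every other agent has a zero multiplier at $t^i$. So (c) applies to every agent.

At the profile $t^*=(t^j_j)_{j\in N}$, all multipliers are positive. Since $n\ge2$, (c) gives $x(t^*)=0$, which contradicts (a). Thus all multipliers are positive. In particular, each $x(t)$ is Pareto efficient.

**Step 4: incentive compatibility.** Fix $i$, types $r,s\in T_i$, and a profile $t_{-i}$ of the others. At the true profile $(s,t_{-i})$, the allocation $x(s,t_{-i})$ has at least the weighted welfare of $x(r,t_{-i})$. The maximum in the definition of $c_i$ does not depend on the type of $i$. Subtracting it from both welfares gives
$$\lambda_i(s)u_i(x_i(s,t_{-i}),s)-c_i(s,t_{-i})\ \ge\ \lambda_i(s)u_i(x_i(r,t_{-i}),s)-c_i(r,t_{-i}).$$
Taking expectations over $t_{-i}$ and using independence, we get
$$\lambda_i(s)U_i^x(s)-P_i(s)\ge\lambda_i(s)U_i^x(r\mid s)-P_i(r).$$
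The payments cancel by (11), and $\lambda_i(s)>0$. Hence $x$ is IC.

**Step 5: coalitions.** For every profile $t$ and every $z\in X_S$, condition (8) and $\pi(t)\ge0$ give
$$\sum_{i\in S}\lambda_i(t_i)\big(u_i(z_i,t_i)-u_i(x_i(t),t_i)\big)\le\sum_{i\in S}\pi(t)\cdot\big(e_i-x_i(t)\big).$$
Draw $t$ from the prior and $z$ from $\nu(t_S)$. The right side has expectation $\sum_{i\in S}B_i=0$. This proves (1). $\square$

### C.2 Proof of Corollary 5.1

For $\eta>0$, add $\eta$ to every coordinate of every endowment, and add $\eta\sum_{g=1}^d z_g$ to every utility $u_i(z,s)$. The resulting economy is regular. Let $x^\eta$ be its mechanism from Theorem 4.

Along a sequence $\eta\to0$, the mechanisms $x^\eta$ converge to a deterministic mechanism $x$. By continuity, $x$ is feasible and IC in the original economy.

Suppose that a mechanism $\nu$ for $S$ strictly improves on $x$ for every type of every member. It remains feasible in the modified economies. For small $\eta$ in the sequence, it also strictly improves on $x^\eta$ for all these types. This contradicts (1). $\square$

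## D Omitted Proofs in Section 6

### D.1 Proof of Proposition 6.1

Call a mechanism *strictly IC* if every type strictly prefers the truth to each other report. Every coalition of two or more agents used for blocking in Theorems 1 and 3 has such a mechanism.

- **A pair in $\mathcal E_1$.** Select the representative uniformly. If she reports $L$, there is no trade. If she reports $H$, give her both units with probability $3/4$ and discard them otherwise. When selected, type $H$ gets $3$ from the truth and $2$ from a lie. Type $L$ gets $1$ from the truth and $3/4$ from a lie.
- **Coalition $\{0,1,2\}$ in $\mathcal E_2$.** Use the menu of Appendix B with payments $2$ and $3$. Each type loses $1$ by lying.
- **Coalitions $\{1,3\}$ and $\{2,3\}$ in $\mathcal E_2$.** These have no incentive constraints.

Suppose that the proposition fails for one of the two economies. Then there are $\delta_k\to0$ and mechanisms $\mu^k$ in the relevant cores of $\delta_k$-perturbations. By weak compactness, we may assume that $\mu^k\to\mu$. For every type and report, the perturbed interim utility under $\mu^k$ converges to the original interim utility under $\mu$. Hence $\mu$ is IC in the original economy.

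By the proof of Theorem 1 or 3, $\mu$ is blocked either by a single agent who keeps her endowment, or by one of the coalitions above. In the second case, mix the blocking mechanism with a strictly IC mechanism, giving the latter a small positive weight. The mixture is strictly IC and still blocks.

In either case, the block is certified by finitely many strict inequalities. For large $k$, they also hold against $\mu^k$ in the perturbed economy, a contradiction. $\square$

### D.2 Proof of Proposition 6.2

**Lower bound.** Let $r$ be a prime, and let $N$ be the $n=r^2+r+1$ points of the projective plane of order $r$. There are $n$ lines, each with $r+1$ points. Each point lies on $r+1$ lines, and any two lines meet. For $S\ne\emptyset$, set
$$v(S)=\mathbf 1\{S\text{ contains a line}\}+\eta(|S|-1),$$
where $\eta>0$ is so small that $(n-1)v(N)<n$. Two disjoint sets cannot both contain a line, so $v$ is strictly superadditive. Represent it using Theorem 2.

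Let $y\ge0$ be the gains of an IC mechanism for $N$. By averaging, some line $S$ has $y(S)\le(r+1)v(N)/n$. Since $r(r+1)=n-1$,
$$r\,y(S)<1\le v(S).$$
So $S$ can give each member $i$ more than $ry_i$. Finally, $r>\sqrt n-1$.

**Upper bound.** We use the theorem of Scarf [1967], applied to the balanced cover of a game, in the following form.

> For each coalition $S$, let $V(S)\subseteq\mathbb R^S$ be nonempty, closed, bounded above, and closed under decreasing coordinates. Then there are $y\in\mathbb R^N$ and weights $\gamma_S\ge0$ with $\sum_{S\ni i}\gamma_S=1$ for all $i$, such that the restriction $y_S$ lies in $V(S)$ whenever $\gamma_S>0$, and no $V(S)$ contains a point exceeding $y_S$ in every coordinate.

Let $V(S)$ consist of the vectors lying weakly below the ex ante gains of some IC mechanism for $S$. The hypotheses hold by compactness. The condition for singletons gives $y\ge0$. For each $S$ with $\gamma_S>0$, fix an IC mechanism $\nu_S$ with gains at least $y_S$.

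Call $S$ *large* if $|S|>\sqrt n$, and *small* otherwise. Since $\sum_S\gamma_S|S|=n$, the large coalitions have total weight at most $\sqrt n$. Select a random family of disjoint coalitions as follows.

- With probability $1/5$, select at most one large coalition, taking $S$ with probability $\gamma_S/\sqrt n$.
- With probability $4/5$, mark each small coalition $S$ independently with probability $\gamma_S/(2\sqrt n)$. Select the marked coalitions that meet no other marked coalition.

In the second case, a small coalition $S$ meets another marked coalition with probability at most $|S|/(2\sqrt n)\le1/2$. This event is independent of whether $S$ is marked. Overall, every $S$ is therefore selected with probability at least $\gamma_S/(5\sqrt n)$.

Let each selected coalition $S$ run $\nu_S$, and let all other agents keep their endowments. The selection is independent of the reports, so the resulting mechanism $\mu$ is IC. Its gains satisfy
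$$G_i^\mu\ge\sum_{S\ni i}\frac{\gamma_S}{5\sqrt n}\,y_i=\frac{y_i}{5\sqrt n}\ge0.$$
A coalition $S$ that gave every member more than $5\sqrt n\,G_i^\mu$ would exceed $y_S$ in every coordinate. This contradicts the choice of $y$. $\square$
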